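\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\DA}{\mathcal{D}}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\zG}{\Gamma}
\newcommand{\zS}{\Sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{Local slices of cluster-tilted algebras via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assem, Br\"ustle and Schiffler proved that the tilted algebras having a
given cluster-tilted algebra as relation-extension are its quotients by
the annihilators of local slices. We give a short proof of this theorem,
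in which a minimality argument replaces the study of sections in the
derived category. The same argument shows that, in tree type, every
transjective module lies on a local slice.
\end{abstract}

\keywords{Local slice, cluster-tilted algebra, relation-extension, APR-tilt}
\subjclass[2020]{16G20, 16G70, 16S70}
\maketitle

\section{Introduction}

Cluster-tilted algebras \cite{BMR,CCS} are the endomorphism algebras of
tilting objects in the cluster category \cite{BMRRT} of a hereditary
algebra $A$. By \cite{ABS1}, they are also the \emph{relation-extensions}
$C\ltimes\Ext^2_C(DC,C)$ of the tilted algebras $C$ of Happel and Ringel
\cite{HR}. Different tilted algebras may have the same
relation-extension, and Assem, Br\"ustle and Schiffler introduced local
slices in order to find all of them. The purpose of this note is to give
a simpler proof of their result \cite[Theorem 19]{ABS2}.

\begin{thm}\label{intro}
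Let $B$ be a cluster-tilted algebra. An algebra $C$ is tilted and
satisfies $B\cong C\ltimes\Ext^2_C(DC,C)$ if and only if
\[C\cong B/\Ann_B\zS\]
for some local slice $\zS$ in $\md B$.
\end{thm}

The difficulty is to show that every local slice comes from the injective
modules over a suitable hereditary algebra. In \cite{ABS2}, this is done
by comparing presections, local sections and sections, characterising
the finite sections of the derived category, and transferring the axioms
in both directions between that category and $\md B$. One then uses the
fact that such a section may be assumed to consist of injective modules.
Later, Liu \cite{L} and Treffinger \cite{T} gave criteria for
$B/\Ann_B\zS$ to be tilted which apply to arbitrary algebras. These
criteria assume that $\Hom_B(\zS,\tau_B\zS)=0$, and they do not by
themselves recover $B$ from the quotient.

We find the hereditary algebra directly, and use neither sections nor
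convexity to do so. We retain one weak consequence of the axioms: if
$X\to Y$ is an arrow and $X$ is in the set, then $Y$ or $\tau Y$,
possibly both, is in the set. We call such a set a \emph{barrier}. This
property passes at once to images and preimages. Given a finite barrier
in the derived category, we choose the hereditary algebra so that its
projectives lie to the left of the barrier, and as close to it as
possible. They then lie in the barrier, for otherwise a reflection would
bring them closer (Proposition \ref{finite}). This observation and a
short lemma on trees take the place of Sections 1 and 2 and of Lemmas 16
and 17 of \cite{ABS2}, and they include the reduction to injective
modules. They also give, in a few lines, the second theorem of
\cite{ABS2}, which needed a separate algorithm there.

Several ingredients are borrowed. From \cite{ABS2} we keep the idea of
reducing to injective modules, the exclusion of regular components by
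counting orbits, the treatment of a deleted point in Lemma
\ref{recognise}, and, in a shorter form, the computation of the
annihilator. All of these are proved here, and no result of \cite{ABS2}
is used. Reflections go back to \cite{BGP,APR}. Local slices are moved at
sources and sinks in \cite{BOW}, and our function $h$ resembles the
distance between local slices of \cite{ASSe}. The way in which we check
sectional convexity follows \cite[2.5]{L}; see also \cite[3.21]{T}.

Section 1 lists the standard results that we quote, and Section 2 is
about barriers. Theorem \ref{intro} is proved in Section 3, and algebras
of tree type are treated in Section 4.

\section{Preliminaries}

\subsection{Notation}
As in \cite{ABS2}, algebras are connected and finite dimensional over an
algebraically closed field $k$. Modules are finitely generated right
modules, functors are $k$-linear, and $D=\Hom_k(-,k)$. We write $\zG(-)$
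for Auslander-Reiten quivers. Their points are identified with
indecomposable objects, and full subquivers with their sets of points.

We let $A=kQ$ be a hereditary algebra, with indecomposable projective
modules $P_1,\dots,P_n$ and indecomposable injective modules
$I_1,\dots,I_n$. An $A$-module $T$ is \emph{tilting} if
$\Ext^1_A(T,T)=0$ and $T$ has $n$ non-isomorphic indecomposable summands.
The algebras $\End_AT$ so obtained are the \emph{tilted} algebras.

\subsection{Local slices}
Let $B$ be an algebra. We put $\tau_BX=0$ for $X$ projective and
$\tau_B^{-1}X=0$ for $X$ injective. A path $X_0\to\dots\to X_t$ in
$\zG(\md B)$ is \emph{sectional} if $\tau_BX_{i+1}\neq X_{i-1}$ whenever
$0<i<t$.

\begin{itemize}
\item[(R1)] A composition of irreducible morphisms along a sectional path
is non-zero \cite{BS}, \cite[IX.2]{ASS}.
\end{itemize}

\begin{defn}[\cite{ABS2}]
A \emph{presection} is a non-empty connected full subquiver $\zS$ of
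$\zG(\md B)$ such that, for each arrow $X\to Y$:
\begin{itemize}
\item[(P1)] if $X\in\zS$, then exactly one of $Y$, $\tau_BY$ is in $\zS$;
\item[(P2)] if $Y\in\zS$, then exactly one of $X$, $\tau_B^{-1}X$ is in
$\zS$.
\end{itemize}
It is a \emph{local slice} if it has $\operatorname{rk}K_0(B)$ points and
is \emph{sectionally convex}, meaning that it contains each sectional
path whose two ends it contains. The intersection of the annihilators of
the modules in $\zS$ is denoted by $\Ann_B\zS$.
\end{defn}

\subsection{The derived category}
Let $\DA=\DA^b(\md A)$. Its Auslander-Reiten translation $\tau$ is a
triangle autoequivalence, and $\tau[1]$ is its Serre functor.

\begin{itemize}
\item[(R2)] The indecomposables of $\DA$ are the shifts of the
indecomposable $A$-modules. On non-projective indecomposable modules,
$\tau$ agrees with $\tau_A$, while $\tau^{-1}I_i=P_i[1]$
\cite[I.4, I.5]{H}.

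\item[(R3)] The objects $\tau^mP_i$, with $m\in\mathbb Z$, are pairwise
distinct and form a component of $\zG(\DA)$. Its arrows are
$\tau^mP_i\to\tau^mP_j\to\tau^{m-1}P_i$, for $P_i$ a summand of
$\rad P_j$. The shifts of this component are called \emph{transjective}.
If $A$ is representation-finite, then $Q$ is a tree and $\zG(\DA)$ is
connected. Otherwise, no component is stable under a non-zero shift, and
each non-transjective component is a stable tube or of type
$\mathbb{ZA}_\infty$, hence has infinitely many $\tau$-orbits
\cite[I.5]{H}, \cite[VIII]{ARS}.

\item[(R4)] If $P_j$ is simple, then there exist a hereditary algebra
$A'$ and a triangle equivalence $\DA\to\DA^b(\md A')$ which sends
$\tau^{-1}P_j\oplus\bigoplus_{i\ne j}P_i$ to $A'$. For $n\ge2$, this is
the equivalence given by the APR-tilting module \cite{APR},
\cite[VII.5]{ASS}, \cite[III.2.10]{H}. For $n=1$, it is $\tau$.
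\end{itemize}

\subsection{Cluster-tilted algebras}
Let $F=\tau^{-1}[1]$. The \emph{cluster category} $\CA$ has the same
objects as $\DA$, and
\[\Hom_\CA(X,Y)=\bigoplus_{m\in\mathbb Z}\Hom_\DA(X,F^mY).\]
We call $m$ the \emph{degree}; degrees add under composition. Let
$\pi:\DA\to\CA$ be the projection. The category $\CA$ is triangulated
\cite{K} and Krull-Schmidt \cite{BMRRT}.

\begin{itemize}
\item[(R5)] The functor $\pi$ preserves indecomposables and almost split
triangles. The points of $\zG(\CA)$ are the $F$-orbits of points of
$\zG(\DA)$. The indecomposable $A$-modules and the $P_i[1]$ represent
each of them exactly once \cite[Section 1]{BMRRT}.
\end{itemize}

An object $T$ of $\CA$ is \emph{tilting} if $\Ext^1_\CA(T,T)=0$ and $T$
has $n$ non-isomorphic indecomposable summands. Then $B=\End_\CA T$ is
called \emph{cluster-tilted}, and $\operatorname{rk}K_0(B)=n$. We say
that a point of $\zG(\CA)$ is \emph{deleted} if it is a summand of
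$\tau T$.

\begin{itemize}
\item[(R6)] The functor $\Hom_\CA(T,-):\CA\to\md B$ is full, and
identifies $\zG(\md B)$ with the full subquiver of non-deleted points of
$\zG(\CA)$. For such a point $X$, the module $\tau_B^{\pm1}X$ is zero if
$\tau^{\pm1}X$ is deleted, and is $\tau^{\pm1}X$ otherwise
\cite[2.2, 3.2]{BMR}.

\item[(R7)] A tilting $A$-module $T$ is a tilting object of $\CA$
\cite[3.3]{BMRRT}. If $C=\End_AT$, then there is an algebra isomorphism
\[\End_\CA T=C\oplus\Hom_\DA(T,FT)\cong C\ltimes\Ext^2_C(DC,C)\]
which maps $\Hom_\DA(T,FT)$ onto $\Ext^2_C(DC,C)$
\cite[Section 3]{ABS1}.
\end{itemize}

We always make the identification in (R6). For a point $Y$ of
$\zG(\CA)$, the almost split triangle ending at $Y$ gives
$\Ext^1_\CA(Y,\tau Y)\ne0$. As $\Ext^1_\CA(\tau T,\tau T)=0$, we see that
\begin{equation}\label{notboth}
\text{$Y$ and $\tau Y$ are never both deleted.}
\end{equation}

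\section{Barriers in the derived category}

\subsection{Frames and barriers}

\begin{defn}
A \emph{frame} is a set of points of $\zG(\DA)$ which is mapped onto the
set of indecomposable projective $A'$-modules by some triangle
equivalence $\DA\to\DA^b(\md A')$, with $A'$ hereditary.
\end{defn}

A frame has $\operatorname{rk}K_0(\DA)=n$ points, and the powers of
$\tau$ and of $[1]$ map frames to frames. Since $I_i=\tau P_i[1]$, we may
replace ``projective'' by ``injective'' in the definition.

Up to isomorphism, a triangle equivalence commutes with the shift and
with the Serre functor, hence with $\tau$ and $F$. It therefore induces
an equivalence of cluster categories, compatible with $\pi$, $\tau$ and
the shift. Transporting a tilting object $T$ along this equivalence
alters neither $B=\End_\CA T$ nor the $B$-modules $\Hom_\CA(T,X)$. Thus
we may replace $A$ by $A'$, and assume that a given frame is
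$\{P_1,\dots,P_n\}$ or, if we prefer, $\{I_1,\dots,I_n\}$. We refer to
this as \emph{changing $A$}.

\begin{defn}
A non-empty set $S$ of points of $\zG(\DA)$, or of $\zG(\CA)$, is a
\emph{barrier} if, for each arrow $X\to Y$ with $X\in S$, at least one of
$Y$, $\tau Y$ is in $S$.
\end{defn}

By (R5), $\pi$ commutes with $\tau$ and maps the direct successors of $X$
onto those of $\pi X$. Hence images and preimages of barriers under $\pi$
are barriers. So is any non-empty intersection of a barrier with a
component.

Let $O_i$ be the $\tau$-orbit of $P_i$ in $\zG(\DA)$. By (R3), a point
$X\in O_i$ has one direct successor $Y\in O_j$ for each neighbour $j$ of
$i$ in $Q$, and no others. The points of $O_j$ adjacent to $X$ are
exactly $Y$ and $\tau Y$. So a non-empty set
$S\subseteq O_1\cup\dots\cup O_n$ is a barrier if and only if, for all
neighbours $i,j$ in $Q$,
\begin{equation}\label{adjacent}
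\text{each point of $S\cap O_i$ is adjacent to a point of $S\cap O_j$.}
\end{equation}
In particular $\{P_1,\dots,P_n\}$, and therefore every frame, is a
connected barrier.

\subsection{Finding a frame in a barrier}
The next proposition is the key step.

\begin{prop}\label{finite}
Every finite barrier $S$ in $\zG(\DA)$ contains a frame.
\end{prop}

\begin{proof}
The union of the $\tau$-orbits which meet $S$ is closed under direct
successors. It is also closed under direct predecessors, because an arrow
$Y\to X$ gives an arrow $X\to\tau^{-1}Y$. Hence it contains a component
$\zG$. Having only finitely many orbits, $\zG$ is transjective, by (R3).
Thus $\zG$ contains a frame and no $\tau$-periodic point, and for
$X\in\zG$ we may define
\[h(X)=\min\{m\in\mathbb Z\mid\tau^{-m}X\in S\}.\]
We have $h(\tau X)=h(X)+1$, so there are frames in $\zG$ on which
$h\ge0$. Among these, choose one on which the sum of the values of $h$ is
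least. Changing $A$, we assume that it is $\{P_1,\dots,P_n\}$.

Suppose that $h(P_j)>0$ for some $j$, and take such a $P_j$ of least
length. If $P_j$ is simple then, by (R4), replacing $P_j$ by
$\tau^{-1}P_j$ gives a frame with $h\ge0$ and a smaller sum, a
contradiction. If not, let $P_i$ be a summand of $\rad P_j$. Then
$h(P_i)=0$, so $P_i\in S$. The arrow $P_i\to P_j$ forces $P_j$ or
$\tau P_j$ to be in $S$, whence $h(P_j)\le0$, again a contradiction.
Therefore $h$ vanishes on the frame, which is thus contained in $S$.
\end{proof}

When $Q$ is a tree, finiteness is not needed.

\begin{lem}\label{tree}
Assume that $Q$ is a tree, and let $S$ be a barrier in $\zG(\DA)$. Then
each transjective point $X\in S$ lies in a frame contained in $S$.
\end{lem}

\begin{proof}
After a shift, $X\in O_r$ for some $r$. Put $X_r=X$ and move away from
$r$ in the tree $Q$. On passing from $i$ to a new neighbour $j$, use
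\eqref{adjacent} to choose $X_j\in S\cap O_j$ adjacent to $X_i$. Every
edge of $Q$ is crossed in this process, so $\{X_1,\dots,X_n\}$ satisfies
\eqref{adjacent}. Being a barrier with $n$ points, it is a frame, by
Proposition \ref{finite}.
\end{proof}

\section{Local slices}

In the two lemmas of this section, $T$ is a tilting object of $\CA$ and
$B=\End_\CA T$.

\subsection{Construction of local slices}

\begin{lem}\label{construct}
Let $\zS=\{I_1,\dots,I_n\}$, considered in $\zG(\CA)$.
\begin{itemize}
\item[(a)] No point of $\zS$ is deleted if and only if $T$ is isomorphic
in $\CA$ to a tilting $A$-module.
\item[(b)] If $T$ is a tilting $A$-module, then $\zS$ is a local slice in
$\md B$, and $\Ann_B\zS=\Hom_\DA(T,FT)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The point $I_i$ is deleted exactly when $\tau^{-1}I_i=P_i[1]$ is a
summand of $T$. By (R5), this happens for no $i$ exactly when $T$ is
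isomorphic to an $A$-module. Such a module is tilting, because
$\Ext^1_A(T,T)\subseteq\Ext^1_\CA(T,T)=0$.

(b) We have $F(DA)=A[2]$. By (R2), it follows that $F^m(DA)$ is a sum of
shifted modules $N[r]$, with $r\ge2$ if $m>0$, and $r<0$ if $m<0$. Since
$A$ is hereditary, we get
\begin{equation}\label{hom}
\Hom_\CA(T,DA)=\Hom_A(T,DA)\qquad\text{and}\qquad\Hom_\CA(A[1],DA)=0.
\end{equation}

The direct sum of the $B$-modules in $\zS$ is $\Hom_\CA(T,DA)$. By
\eqref{hom} it is concentrated in degree zero, so $\Hom_\DA(T,FT)$
annihilates it. On the other hand, $\End_AT$ acts faithfully on
$\Hom_A(T,DA)\cong DT$. As $B=\End_AT\oplus\Hom_\DA(T,FT)$, the
annihilator is as stated.

The set $\zS$ is the image of a frame, so it is a connected barrier. By
(R5), it has $n$ points and is disjoint from
$\tau^{-1}\zS=\{P_1[1],\dots,P_n[1]\}$. Hence (P1) holds in $\zG(\CA)$.
So does (P2), since (P2) for $X\to Y$ is (P1) for $Y\to\tau^{-1}X$. As no
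point of $\zS$ is deleted, both conditions hold in $\zG(\md B)$.

Finally, suppose that a sectional path $X_0\to\dots\to X_t$ in
$\zG(\md B)$, with ends in $\zS$, has a first point $X_i$ outside $\zS$.
Then $X_i\in\tau^{-1}\zS$ by (P1), and $\Hom_\CA(X_i,X_t)\ne0$ by (R1)
and (R6). This contradicts \eqref{hom}.
\end{proof}

\subsection{Recognition of local slices}

\begin{lem}\label{recognise}
Every finite presection $\zS$ in $\zG(\md B)$ contains the image under
$\pi$ of a frame.
\end{lem}

\begin{proof}
Let $X\to Y$ be an arrow of $\zG(\CA)$ with $X\in\zS$. If $Y$ is not
deleted, then $Y$ or $\tau Y$ is in $\zS$, by (P1). If $Y$ is deleted,
then $\tau Y$ is not, by \eqref{notboth}, and $\tau_B^{-1}(\tau Y)=0$.
Applying (P2) to the arrow $\tau Y\to X$, we get $\tau Y\in\zS$. Thus
$\zS$ is a barrier in $\zG(\CA)$, and $S=\pi^{-1}(\zS)$ is a barrier in
$\zG(\DA)$. We must find a frame in $S$.

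If $A$ is representation-finite, then $Q$ is a tree and all points are
transjective, so Lemma \ref{tree} applies. Otherwise, let $\zG$ be a
component which meets $S$. For $m\ne0$, we have $F^m\zG=\zG[m]\ne\zG$ by
(R3), so $\pi$ is injective on $\zG$. Then $S\cap\zG$ is a finite
barrier, and Proposition \ref{finite} applies.
\end{proof}

\subsection{Main result}
Theorem \ref{intro} follows from the next statement on passing to the
quotient $B/J$.

\begin{thm}\label{main}
Let $J$ be an ideal of a cluster-tilted algebra $B$. There exist a tilted
algebra $C$ and an isomorphism $B\cong C\ltimes\Ext^2_C(DC,C)$ mapping
$J$ onto $\Ext^2_C(DC,C)$ if and only if $J=\Ann_B\zS$ for some local
slice $\zS$ in $\md B$.
\end{thm}

\begin{proof}
Necessity. Write $C=\End_AT$, with $T$ a tilting module over a hereditary
algebra $A$. By (R7), we may identify $B$ with $\End_\CA T$ and $J$ with
$\Hom_\DA(T,FT)$. By Lemma \ref{construct}(b), $J$ is the annihilator of
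a local slice.

Sufficiency. Write $B=\End_\CA T$, with $T$ a tilting object. By Lemma
\ref{recognise}, we can change $A$ so that $\zS$ contains
$I_1,\dots,I_n$. Since $\zS$ has $n$ points, $\zS=\{I_1,\dots,I_n\}$.
These points lie in $\zG(\md B)$, so none of them is deleted. By Lemma
\ref{construct}, we may take $T$ to be a tilting $A$-module, and then
$J=\Hom_\DA(T,FT)$. Now (R7) gives the required isomorphism, with
$C=\End_AT$.
\end{proof}

The proof of Lemma \ref{recognise} only needs ``at least one'' in (P1)
and (P2), so the theorem also holds with that reading of the axioms. With
the definition as we stated it, the last two requirements on a local
slice reduce to finiteness.

\begin{cor}
If $B$ is cluster-tilted, then every finite presection $\zS$ in
$\zG(\md B)$ is a local slice.
\end{cor}

\begin{proof}
By Lemmas \ref{recognise} and \ref{construct}, $\zS$ contains a local
slice $\zS'$. If $X\to Y$ is an arrow with $X\in\zS'$ and $Y\notin\zS'$,
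then $\tau_BY\in\zS'\subseteq\zS$, so $Y\notin\zS$ by (P1). Dually, no
arrow goes from $\zS\setminus\zS'$ to $\zS'$. Since $\zS$ is connected,
$\zS=\zS'$.
\end{proof}

\section{Cluster-tilted algebras of tree type}

The algebra $B=\End_\CA T$ is of \emph{tree type} if $Q$ is a tree. An
indecomposable $B$-module is \emph{transjective} if it is the image of a
transjective point of $\zG(\DA)$. Because a barrier is allowed to contain
both $Y$ and $\tau Y$, we also recover the theorem of
\cite[Section 4]{ABS2}.

\begin{thm}
If $B$ is cluster-tilted of tree type, then every indecomposable
transjective $B$-module $M$ lies on a local slice.
\end{thm}

\begin{proof}
By \eqref{notboth}, the non-deleted points form a barrier in $\zG(\CA)$.
Lemma \ref{tree}, applied to its preimage, gives a frame whose image
contains $M$ and no deleted point. Changing $A$, we assume that this
frame is $\{I_1,\dots,I_n\}$. Its image is then a local slice, by Lemma
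\ref{construct}.
\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[ABS1]{ABS1} I. Assem, T. Br\"ustle and R. Schiffler,
Cluster-tilted algebras as trivial extensions, Bull. London Math. Soc. 40
(2008), 151--162.

\bibitem[ABS2]{ABS2} I. Assem, T. Br\"ustle and R. Schiffler,
Cluster-tilted algebras and slices, J. Algebra 319 (2008), 3464--3479,
arXiv:0707.0038.

\bibitem[ASSe]{ASSe} I. Assem, R. Schiffler and K. Serhiyenko, Modules
over cluster-tilted algebras that do not lie on local slices,
arXiv:1606.05161.

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski,
\emph{Elements of the Representation Theory of Associative Algebras 1},
Cambridge University Press, 2006.

\bibitem[APR]{APR} M. Auslander, M. I. Platzeck and I. Reiten, Coxeter
functors without diagrams, Trans. Amer. Math. Soc. 250 (1979), 1--46.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o,
\emph{Representation Theory of Artin Algebras}, Cambridge University
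Press, 1995.

\bibitem[BS]{BS} R. Bautista and S. O. Smal\o, Nonexistent cycles, Comm.
Algebra 11 (1983), 1755--1767.

\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev,
Coxeter functors and Gabriel's theorem, Russian Math. Surveys 28 (1973),
17--32.

\bibitem[BOW]{BOW} M. A. Bertani-{\O}kland, S. Oppermann and
A. Wr{\aa}lsen, Constructing tilted algebras from cluster-tilted
algebras, arXiv:0902.1667.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. R. Marsh, M. Reineke, I. Reiten and
G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204
(2006), 572--618.

\bibitem[BMR]{BMR} A. B. Buan, B. R. Marsh and I. Reiten, Cluster-tilted
algebras, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[CCS]{CCS} P. Caldero, F. Chapoton and R. Schiffler, Quivers with
relations arising from clusters ($A_n$ case), Trans. Amer. Math. Soc. 358
(2006), 1347--1364.

\bibitem[H]{H} D. Happel, \emph{Triangulated Categories in the
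Representation Theory of Finite Dimensional Algebras}, Cambridge
University Press, 1988.

\bibitem[HR]{HR} D. Happel and C. M. Ringel, Tilted algebras, Trans.
Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[K]{K} B. Keller, On triangulated orbit categories, Doc. Math. 10
(2005), 551--581.

\bibitem[L]{L} S. Liu, Another characterization of tilted algebras,
arXiv:1409.2054.

\bibitem[T]{T} H. Treffinger, $\tau$-tilting theory and $\tau$-slices,
arXiv:1607.02473.

\end{thebibliography}

\end{document}
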